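\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Additive bounds for integral points]{Additive bounds for the degeneracy of integral points in the complement of nef divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heier and Levin bounded the number of nef divisors in general position whose removal makes a projective variety arithmetically quasi-hyperbolic. Their bound grows with the product of the dimension and the number of generators of a cone containing the divisors. We replace it by an intrinsic criterion which is additive in the dimension and the rank, and which becomes independent of the rank when the rank is large. For ample divisors of numerical rank $r\geq 2$ in dimension $n$, it suffices to remove $n+r$ of them. Together with a companion finiteness theorem, this proves Levin's conjecture on $n+2$ and $2n+1$ ample divisors for every variety of Picard number at most two. The main step applies a Laplace transform to the volume function and analyzes the case of equality.
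\end{abstract}

\maketitle

\section{Introduction}

By Siegel's theorem, three points at infinity are enough to make the set of integral points on an affine curve finite. In higher dimension one asks how many divisors have to be removed from a projective variety, and how positive they have to be. Many of the known answers go back to the method of Corvaja and Zannier \cite{CZ02,CZ04}, which rests on Schmidt's subspace theorem.

Throughout, $X$ is a geometrically integral projective variety of dimension $n\geq 1$ over a number field $k$, and $D_1,\ldots,D_q$ are non-zero effective Cartier divisors on $X$. We write $D$ for their sum and $r$ for the rank of their numerical classes. The divisors are in \emph{general position} if any $j\leq n$ of them meet in dimension at most $n-j$ and no point lies on $n+1$ of them. The complement $X\setminus D$ is \emph{arithmetically quasi-hyperbolic} if one proper closed subset $Z\subset X$ contains all but finitely many points of each set of $(D,S)$-integral points, whatever the number field $k'\supset k$ and the finite set $S$ of its places. It is \emph{arithmetically hyperbolic} if $Z=\emptyset$ works. For ample divisors, the expected answer is due to Levin \cite[Conjecture 5.4A]{Lev09}; we use the formulation in \cite{HL20}.

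\begin{conjecture}\label{LevConj}
Let $D_1,\ldots,D_q$ be ample and in general position.
\begin{enumerate}
\item For $q\geq n+2$, the complement of $D$ is arithmetically quasi-hyperbolic.
\item For $q\geq 2n+1$, it is arithmetically hyperbolic.
\end{enumerate}
\end{conjecture}

Part (a) is known for surfaces \cite{CZ04,Lev09,Aut11} and for $r=1$ \cite{EF08,Lev14}. For $n\geq2$, Autissier \cite{Aut11} proved its conclusion for $q\geq 2n$ on Cohen--Macaulay varieties, and the conclusion of (b) holds for $q\geq 2n^2$ \cite{Lev09,Aut09}. Bounds involving $r$ come from Vojta's work on semiabelian varieties.

\begin{theorem}[{\cite[Corollary 0.3]{Voj96}; see \cite[Theorem 1.6]{HL20}}]\label{Vojta}
If $X$ is non-singular, $D_1,\ldots,D_q$ are distinct prime divisors, and $q\geq n+r+1$, then no set of $(D,S)$-integral points is Zariski dense.
\end{theorem}

Building on this, Noguchi and Winkelmann \cite{NW02} obtained finiteness for $q>n(r+1)$ ample hypersurfaces in general position on a non-singular variety. (In \cite[Theorem 1.7]{HL20}, the condition $q\geq 2n+r$ is quoted from their book \cite{NW14}. We have not been able to verify that version and do not use it. By Example \ref{repeat}, it is equivalent to all of Conjecture \ref{LevConj}(b).)

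Heier and Levin took up the case of nef divisors.

\begin{theorem}[{\cite[Theorem 1.8]{HL20}}]\label{HL}
Let $E_1,\ldots,E_s$ be nef Cartier divisors with ample sum. Let $D_1,\ldots,D_q$ be in general position, with $D_i\equiv\sum_j a_{i,j}E_j$ and $a_{i,j}\geq0$. Suppose that no proper subset $T\subset\{1,\ldots,s\}$ supports more than $(\#T)\lfloor q/s\rfloor$ of the vectors $(a_{i,1},\ldots,a_{i,s})$. Then $X\setminus D$ is
\begin{enumerate}
\item arithmetically quasi-hyperbolic if $q\geq s(n+1)+\max\{1,(s-1)(s-2)/2\}$;
\item arithmetically hyperbolic if $q\geq 2ns+s^2$.
\end{enumerate}
\end{theorem}

They conjectured that $s(n+1)+1$ and $2ns+1$ divisors suffice \cite[Conjecture 1.9]{HL20}. We show that quasi-hyperbolicity needs neither the auxiliary cone nor an even distribution of the divisors in it, and that the product of $n$ and $s$ can then be replaced by a sum.

Let $\NE(X)$ be the closed cone of curves of $X_{\bar k}$, and fix an ample divisor $A$. The numerical dimension $\nu(B)$ of a nef class $B$ is the largest $j$ with $B^j\cdot A^{n-j}>0$. For $J\subset\{1,\ldots,q\}$, put
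\[
D_J=\sum_{j\in J}D_j,\qquad n_J=n-\nu(D_J),\qquad F_J=\{\gamma\in\NE(X): D_J\cdot\gamma=0\},
\]
and let $r_J$ be the rank of $D_1,\ldots,D_q$ as functions on $F_J$. Thus $n_\emptyset=n$, $r_\emptyset=r$, and $r_J\leq r$. These numbers play the roles of the relative dimension and relative rank of a fibration defined by $D_J$, although no such fibration need exist. Our main result is the following.

\begin{theorem}\label{mthm}
Let $D_1,\ldots,D_q$ be nef and in general position.
\begin{enumerate}
\item Suppose that, whenever $D_J$ is not big,
\begin{equation}\label{hypa}
q-\#J\geq n_J+2\qquad\text{and}\qquad q-\#J\geq\min\{n_J+r_J,\ 2n_J+1\}.
\end{equation}
Then $X\setminus D$ is arithmetically quasi-hyperbolic. More precisely, there are a constant $c>0$ and a proper closed subset $Z\subset X$ such that, for all $k'$ and $S$,
\begin{equation}\label{height}
N_{D,S}(P)\geq c\,h_A(P)-O(1),\qquad P\in X(k')\setminus Z.
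\end{equation}
\item Suppose that $q-\#J>n\max\{2,r_J\}$ whenever $D_J$ is not ample. Then $X\setminus D$ is arithmetically hyperbolic.
\end{enumerate}
\end{theorem}

Here $h_D=m_{D,S}+N_{D,S}+O(1)$ is the usual splitting of the height into proximity and counting functions. The counting function is bounded on a set of $(D,S)$-integral points, so \eqref{height} gives quasi-hyperbolicity by Northcott's theorem.

To compare with Theorem \ref{HL}, let $T$ omit $t$ of the $s$ generators. Theorem \ref{HL}(a) requires more than $t(n+1)$ of the vectors not to be supported on $T$. For Theorem \ref{mthm}(a), it is enough to have $n+\max\{2,t\}$ such vectors, and $2n+1$ are enough whatever $t$ is. In particular, both Theorem \ref{HL} and its conjectured strengthening are special cases.

\begin{corollary}\label{corHL}
In the setting of Theorem \ref{HL}, $X\setminus D$ is arithmetically quasi-hyperbolic if $q\geq\max\{n+2,sn+1\}$, and arithmetically hyperbolic if $q\geq 2ns+1$.
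\end{corollary}

When the rank is large, there is also a finiteness criterion which is sublinear in $r$.

\begin{theorem}\label{mthm2}
Let $D_1,\ldots,D_q$ be nef and in general position, and let $m\geq2$ be an integer with $m\geq\min\{2n,\sqrt{2r}\}$. If $D_J$ is ample whenever $q-\#J\leq mn$, then $X\setminus D$ is arithmetically hyperbolic.
\end{theorem}

For ample divisors, only $J=\emptyset$ has to be considered.

\begin{corollary}\label{corample}
Let $D_1,\ldots,D_q$ be ample and in general position. Then $X\setminus D$ is
\begin{enumerate}
\item arithmetically quasi-hyperbolic if $q\geq n+\max\{2,\min\{n,r\}\}$;
\item arithmetically hyperbolic if $q>n\lceil\sqrt{2r}\,\rceil$.
\end{enumerate}
In particular, Conjecture \ref{LevConj} holds whenever $r\leq2$, and hence on every projective variety of Picard number at most two.
\end{corollary}

For $2\leq r<n$, part (a) uses fewer divisors than Autissier's theorem. It also uses one fewer than Theorem \ref{Vojta}, and has a stronger conclusion. To our knowledge, the case $r=2$, $n\geq3$ of Conjecture \ref{LevConj}(a) is new. Theorem \ref{mthm} suggests the following extension of Levin's conjecture.

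\begin{conjecture}\label{nefconj}
In Theorem \ref{mthm}, it suffices to require $q-\#J\geq n_J+2$ in part (a) and $q-\#J\geq 2n+1$ in part (b).
\end{conjecture}

Neither number can be lowered (Example \ref{sharp}). Theorem \ref{mthm} proves the conjecture for $r\leq2$; we do not prove it for $r\geq3$. Indeed, Example \ref{limit} shows that for $2\leq r\leq n$, the bound $n+r$ is the exact limit of our method.

Our Diophantine tool is the inequality of Ru and Vojta. For a big class $L$ and a non-zero effective Cartier divisor $E$, let
\[
\beta(L,E)=\frac{1}{\vol(L)}\int_0^\infty\vol(L-tE)\,dt.
\]
This is continuous and homogeneous of degree one in $L$. If $L$ is Cartier, it is the limit of $\sum_{b\geq1}h^0(lL-bE)/(l\,h^0(lL))$ as $l\to\infty$.

\begin{theorem}[{\cite{RV20}; see \cite[Theorem 3.4]{RTW}}]\label{RV}
Let $E_1,\ldots,E_u$ be the components of a simple normal crossings divisor on a non-singular projective variety $Y$ over $k$. Let $L$ be a big Cartier divisor on $Y$, and let $\epsilon>0$. There is a proper closed subset $Z\subset Y$ such that, for all $k'$ and $S$,
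\[
\sum_{j=1}^u\beta(L,E_j)\,m_{E_j,S}(P)\leq(1+\epsilon)h_L(P)+O(1),\qquad P\in Y(k')\setminus Z.
\]
\end{theorem}

As in \cite{Lev09,Aut11,HL20}, we exploit the freedom to choose $L$, but we do not construct a good choice. If all choices fail, then a single curve class $\gamma$ witnesses their failure. We average the resulting inequalities over the cone spanned by the $D_i$, with weight $\vol(L)\exp(-L\cdot\gamma)$. In the ample case this gives $q\leq n+r$. Equality determines the Laplace transform of the volume function, and this forces the volume to vanish to a prescribed order along a facet of the cone. For nef divisors we argue relative to those $D_i$ on which $\gamma$ vanishes.

The same proofs apply to entire curves, with the analytic part of \cite{RV20} in place of Theorem \ref{RV}, and the logarithmic Bloch--Ochiai theorem in place of the theorems of Vojta and Siegel. An entire curve in $X\setminus D$ is then algebraically degenerate under the hypothesis of Theorem \ref{mthm}(a), and constant under that of Theorem \ref{mthm}(b) or Theorem \ref{mthm2}.

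\section{Proof of Theorem \ref{mthm}(a)}

Geometric arguments take place over $\bar k$. We enlarge $k$ whenever finitely many geometric objects need to be defined over it, which does not affect the conclusions.

For $\mu\geq1$, call $\gamma\in\NE(X)$ a \emph{$\mu$-obstruction} if $D\cdot\gamma>0$ and
\begin{equation}\label{obs}
\sum_{i=1}^q\beta(L,D_i)\,(D_i\cdot\gamma)\leq\mu\,(L\cdot\gamma)\qquad\text{for every ample real class }L.
\end{equation}
Only $\mu=1$ is needed in this section. The proof has an arithmetic half and a numerical half.

\begin{proposition}\label{arith}
Let $X$ be normal and $D$ big. Suppose either that $\mu=1$ and the $D_i$ are in general position, or that no point lies on more than $\mu$ of the $D_i$. If there is no $\mu$-obstruction, then \eqref{height} holds for some $c>0$ and some proper closed $Z\subset X$, both independent of $k'$ and $S$.
\end{proposition}

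\begin{proposition}\label{keyprop}
Let the $D_i$ be nef and $D$ big. Let $\gamma$ be a $\mu$-obstruction, and put $J=\{i: D_i\cdot\gamma=0\}$.
\begin{enumerate}
\item We have $0<q-\#J\leq2\mu n_J$. The second inequality is strict if $n\geq2$ and all the $D_i$ are ample.
\item If $\mu=1$, then $q-\#J\leq n_J+r_J$. If equality holds, there is a subset $J'$ with $2\leq q-\#J'\leq n_{J'}+1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mthm}(a)]
Normalization preserves general position and the numbers $n_J$, and does not increase the $r_J$. So we may assume that $X$ is normal. The divisor $D$ is big, since \eqref{hypa} fails for $J=\{1,\ldots,q\}$. By Proposition \ref{arith}, it suffices to rule out a $1$-obstruction.

Suppose there is one, and let $J$ be as in Proposition \ref{keyprop}. Then $n_J\geq1$, so $D_J$ is not big, and $q-\#J\leq\min\{2n_J,n_J+r_J\}$. The second inequality in \eqref{hypa} forces $q-\#J=n_J+r_J$. The resulting set $J'$ has $n_{J'}\geq1$ and violates the first inequality in \eqref{hypa}.
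\end{proof}

For Proposition \ref{arith} we need a variant of Autissier's concavity theorem for filtrations \cite{Aut11}. It uses Rees valuations in place of regular sequences, so no Cohen--Macaulay hypothesis is required.

\begin{lemma}\label{val}
Let $X$ be normal, let the $D_i$ be in general position, and let $L$ be an ample Cartier divisor. If $E$ is a prime divisor on a resolution $\pi\colon\widetilde X\to X$, then
\[
\beta(\pi^*L,E)\geq\sum_{i=1}^q\ord_E(\pi^*D_i)\,\beta(L,D_i).
\]
\end{lemma}

\begin{proof}
Put $c_i=\ord_E(\pi^*D_i)$, and renumber so that the positive ones are $c_1,\ldots,c_p$. The divisors $D_1,\ldots,D_p$ all contain $\pi(E)$, so $p\leq n$. For a non-zero section $\sigma$ of a line bundle on $X$ and $0\leq j\leq p$, define
\[
w_j(\sigma)=\inf\{w(\sigma): w(D_i)\geq c_i\text{ for all }i\leq j\},
\]
where $w$ runs over the non-negative multiples of divisorial valuations of $\bar k(X)$. Then $w_0=0$ and $w_p\leq\ord_E$.

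We claim that for $j<p$ the infimum is attained by some $w$ with $w(D_{j+1})=0$. For $j=0$, take $w=0$. For $j\geq1$, let $M=c_1\cdots c_j$ and $\mathfrak a=\sum_{i\leq j}\mathcal O_X(-(M/c_i)D_i)$. The condition on $w$ then reads $w(\mathfrak a)\geq M$. Let $G=\sum_\alpha m_\alpha G_\alpha$ be the divisor cut out by $\mathfrak a$ on its normalized blow-up $X'$, and let $\tau=\min_\alpha\ord_{G_\alpha}(\sigma)/m_\alpha$. On $X'$, the $\QQ$-Cartier divisor $\operatorname{div}(\sigma)-\tau G$ is effective. Hence $w_j(\sigma)=\tau M$, attained by one of the valuations $(M/m_\alpha)\ord_{G_\alpha}$.

Since $\mathfrak a$ is locally generated by $j$ elements, the fibers of $X'\to X$ have dimension at most $j-1$. The image of $G_\alpha$ is therefore a subvariety of $D_1\cap\cdots\cap D_j$ of dimension at least $n-j$. By general position it is not contained in $D_{j+1}$, which proves the claim.

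Now let $\sigma\in H^0(X,lL)$ be the image of $\sigma'\in H^0(X,lL-bD_{j+1})$. The claim, applied to $\sigma'$, gives $w_j(\sigma)\leq w_j(\sigma')$. Thus
\begin{equation}\label{step}
w_{j+1}(\sigma)\geq bc_{j+1}+w_j(\sigma')\geq bc_{j+1}+w_j(\sigma).
\end{equation}
Each $w_j$ filters $H^0(X,lL)$ by subspaces. Put $|w_j|=\int_0^\infty\dim\{w_j\geq t\}\,dt$. This is the maximum over all bases of the sum of the values of $w_j$, and it is attained by every basis adapted to the filtration. Two filtrations have a common adapted basis \cite[Lemma 3.2]{CZ04}. Summing \eqref{step} over a basis adapted to $w_j$ and to the subspaces $H^0(X,lL-bD_{j+1})$ gives
\[
|w_{j+1}|\geq|w_j|+c_{j+1}\sum_{b\geq1}h^0(lL-bD_{j+1}).
\]
Also $|w_p|\leq\sum_{b\geq1}h^0(l\pi^*L-bE)$. Sum over $j$, divide by $l\,h^0(lL)=l\,h^0(l\pi^*L)$, and let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arith}]
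Let $\pi$ be a log resolution of $(X,D)$, and let $L$ be an ample Cartier divisor. Every component $E$ of $\pi^*D$ satisfies
\[
\sum_i\ord_E(\pi^*D_i)\,\beta(L,D_i)\leq\mu\,\beta(\pi^*L,E).
\]
Under the first hypothesis this is Lemma \ref{val}. Under the second, at most $\mu$ terms are non-zero, and we apply the lemma to each $D_i$ separately. By Theorem \ref{RV}, for every $\epsilon>0$,
\begin{equation}\label{RVmu}
\sum_i\beta(L,D_i)\,m_{D_i,S}\leq(\mu+\epsilon)h_L+O(1)
\end{equation}
outside a proper closed subset independent of $k'$ and $S$.

Write $bD\sim A+E_0$ with $b>0$ and $E_0$ effective. Consider the convex cone of numerical classes generated by $-E_0$ and the $\RR$-divisors
\[
G(L)=\sum_i\beta(L,D_i)D_i-\mu L,\qquad L\text{ ample Cartier}.
\]
Suppose that it misses the open ample cone. Then some non-zero curve class $\gamma$ is non-positive on it and non-negative on the ample cone. Thus $\gamma\in\NE(X)$, $A\cdot\gamma>0$ by Kleiman's criterion, and $E_0\cdot\gamma\geq0$. It follows that $D\cdot\gamma>0$. By homogeneity and continuity, \eqref{obs} holds for all ample real $L$. So $\gamma$ is a $\mu$-obstruction, contrary to assumption.

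Hence there are finitely many $L_j$, numbers $t_0,t_j\geq0$, and $\epsilon>0$ such that
\[
H=\sum_{j\geq1}t_j\bigl(G(L_j)-\epsilon L_j\bigr)-t_0E_0
\]
is ample. Let $Z$ be the union of $\Supp D$, $\Supp E_0$, and the exceptional sets in \eqref{RVmu} for the $L_j$. Substitute $m_{D_i,S}=h_{D_i}-N_{D_i,S}+O(1)$ in \eqref{RVmu}. Outside $Z$ we have $h_{E_0}\geq-O(1)$ and $N_{D_i,S}\leq N_{D,S}+O(1)$, so $h_H\leq c'N_{D,S}+O(1)$ with $c'>0$ independent of $k'$ and $S$. Since $H$ is ample, \eqref{height} follows.
\end{proof}

We turn to Proposition \ref{keyprop}, beginning with a positivity statement.

\begin{lemma}\label{pos}
Let $B$, $B'$, $M$ be nef Cartier divisors on $X$ with $M$ big, and suppose that $\nu=\nu(B)\leq\nu'=\nu(B')$. Then $B^\nu\cdot(B')^{\nu'-\nu}\cdot M^{n-\nu'}>0$.
\end{lemma}

\begin{proof}
By Kodaira's lemma, an intersection number of nef classes does not increase when a big factor is replaced by a small positive multiple of an ample class. So we may assume that $M$ is very ample. The case $\nu'=0$ is now clear. Otherwise, $n-\nu'$ general members of $|M|$ cut out a variety $X'$ of dimension $\nu'$ on which $B'$ is big. The same replacement on $X'$ reduces the assertion to $B^\nu\cdot M^{n-\nu}>0$.
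\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
Write $B=D_J$, $\nu=\nu(B)$, $e=n_J$, and $F=F_J$. Note that $\gamma\in F$. Let $I$ be the complement of $J$, which is non-empty because $D\cdot\gamma>0$. For $i\in I$, put $g_i=D_i\cdot\gamma>0$.

\smallskip
\emph{Step 1: the relative volume.} On the real N\'eron--Severi space, consider the polynomial
\[
v(x)=B^\nu\cdot x^e.
\]
Every intersection number containing $B^{\nu+1}$ vanishes, since this holds when the other factors are ample. Therefore $v(x+KB)=v(x)$ for all $K$, and
\begin{equation}\label{asymp}
(x+KB)^n=\binom n\nu K^\nu\bigl(v(x)+O(1/K)\bigr)\qquad(K\to\infty)
\end{equation}
coefficientwise as polynomials in $x$. Lemma \ref{pos} gives $v(D_I)=v(D)>0$.

Call a class \emph{$F$-nef} if it is non-negative on $F$. If $x$ is $F$-nef and $\epsilon>0$, then $x+\epsilon A+KB$ is ample for all large $K$. Indeed, on a compact slice of $\NE(X)$, the locus where $x+\epsilon A\leq0$ is compact and disjoint from $F$, so $B$ has a positive lower bound there. Modifying $F$-nef classes $x$ and $y$ in this way, expanding, and letting $\epsilon\to0$, we obtain
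\begin{equation}\label{mono}
0\leq v(x)\leq v(x+y).
\end{equation}
If $z$ vanishes on $F$ and $x$ is ample, then \eqref{mono} gives $0\leq v(x+tz)\leq v(2x)$ for all real $t$. The polynomial $v(x+tz)$ is thus constant in $t$. As the ample cone is open, $v(x)$ depends only on the restriction of $x$ to $F$, for every class $x$.

\smallskip
\emph{Step 2: passage to the limit.} Let $x$ be $F$-nef with $v(x)>0$. With $L=x+\epsilon A+KB$, and limits taken along fixed sequences, put
\[
\varphi_i(x,t)=\liminf_{\epsilon\to0}\ \liminf_{K\to\infty}\frac{\vol(L-tD_i)}{L^n}\geq0 .
\]
Since $B\cdot\gamma=0$, inequality \eqref{obs} and Fatou's lemma give
\begin{equation}\label{lim}
\sum_{i\in I}g_i\int_0^\infty\varphi_i(x,t)\,dt\leq\mu\,(x\cdot\gamma).
\end{equation}
Siu's inequality \cite[Theorem 2.2.15, Example 2.2.33]{Laz04} states that $\vol(L-tD_i)\geq L^n-ntL^{n-1}\cdot D_i$. Writing $\partial_i$ for the derivative in the direction $D_i$, we deduce from \eqref{asymp} that
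\begin{equation}\label{siu}
\varphi_i(x,t)\geq1-t\,\partial_iv(x)/v(x).
\end{equation}
If $x-tD_i$ is $F$-nef, then $L-tD_i$ is ample for large $K$, and \eqref{asymp} gives
\begin{equation}\label{exact}
\varphi_i(x,t)=v(x-tD_i)/v(x).
\end{equation}

\smallskip
\emph{Step 3: proof of (a).} Consider $v(x)\exp(-x\cdot\gamma)$ for $x=\sum_{i\in I}a_iD_i$ with all $a_i\geq0$. This function of $(a_i)$ is somewhere positive and tends to zero at infinity. Choose $x$ at a maximum. Increasing $a_i$ shows that $\partial_iv(x)\leq g_iv(x)$, and scaling $x$ shows that $x\cdot\gamma=e$. By \eqref{siu}, each term on the left of \eqref{lim} is at least
\[
g_i\int_0^{1/g_i}(1-tg_i)\,dt=\frac12 .
\]
Hence $\#I\leq2\mu e$. In particular, $e\geq1$.

If the $D_i$ are ample, then $B=0$ and $x$ is ample. For $n\geq2$ and small $t>0$, we then have $(x-tD_i)^n>x^n-ntx^{n-1}\cdot D_i$. By \eqref{exact}, each term exceeds $1/2$.

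\smallskip
\emph{Step 4: the inequality in (b).} From now on $\mu=1$. Let $d_i$ be the restriction of $D_i$ to $F$, so that $d_j=0$ for $j\in J$. Let $W$ be the real vector space spanned by the $d_i$, and $C\subset W$ the convex cone that they generate. Then $\dim W=r_J$. We regard $v$ as a polynomial on $W$ and $\gamma$ as a linear form on $W$. Since $\gamma(d_i)=g_i>0$ for $i\in I$, the cone $C$ contains no line. By \eqref{mono} and $v(D_I)>0$, the polynomial $v$ is positive on the interior of $C$.

Let $u$ be the function equal to $v$ on $C$ and to zero elsewhere. For $x\in W\setminus\partial C$,
\begin{equation}\label{pointwise}
\sum_{i\in I}\gamma(d_i)\int_0^\infty u(x-td_i)\,dt\leq\gamma(x)\,u(x).
\end{equation}
In the interior of $C$ this follows from \eqref{lim} and \eqref{exact}. Outside $C$, both sides vanish.

On the open cone $\Omega=\{\xi\in W^*:\xi(d_i)>0\text{ for all }i\in I\}$, define
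\[
\Lambda(\xi)=\int_Wu(x)\exp(-\xi(x))\,dx,\qquad\Phi(\xi)=\Lambda(\xi)\prod_{i\in I}\xi(d_i).
\]
(Transforms such as $\Lambda$ are familiar as volume functions of affine cones \cite{MSY08}.) These functions are smooth and positive, and $\Phi$ is homogeneous of degree $\#I-e-r_J$. Multiply \eqref{pointwise} by $\exp(-\xi(x))$ and integrate over $W$. After the substitution $x\mapsto x+td_i$ in the $i$th term, we get
\[
\sum_{i\in I}\frac{\gamma(d_i)}{\xi(d_i)}\,\Lambda(\xi)\leq-\partial_\gamma\Lambda(\xi),\qquad\text{that is,}\qquad\partial_\gamma\Phi(\xi)\leq0 .
\]
At $\xi=\gamma$, Euler's identity now shows that the degree of $\Phi$ is at most zero. Thus $\#I\leq e+r_J$.

\smallskip
\emph{Step 5: the case of equality.} Suppose that $\#I=e+r_J$. Then $\partial_\gamma\Phi(\gamma)=0$, so \eqref{pointwise} is an equality almost everywhere. Consequently $\partial_\gamma\Phi=0$ on all of $\Omega$. As $\Phi$ has degree zero,
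\[
\Phi(\xi)=\Phi(\xi+t\gamma)=\Phi(\gamma+\xi/t)\longrightarrow\Phi(\gamma)\qquad(t\to\infty).
\]
So $\Phi$ is constant.

Since $C$ is polyhedral, spans $W$, and contains no line, $W^*$ has a basis of forms which are non-negative on $C$ and each vanish on a facet of $C$. At every $d_i$ with $i\in I$, one of these $r_J$ forms is positive. Because $\#I>r_J$, one of the forms, say $\ell$, has the property that $I'=\{i:\ell(d_i)>0\}$ has at least two elements. Let $J'\supset J$ be the complement of $I'$ in $\{1,\ldots,q\}$. The constancy of $\Phi$ gives
\begin{equation}\label{upper}
\Lambda(\gamma+\lambda\ell)\ll\lambda^{-\#I'}\qquad(\lambda\geq1).
\end{equation}

For a lower bound, let $x_\lambda\in C$ be the restriction of $D_{J'}+\lambda^{-1}D$. Then $(\gamma+\lambda\ell)(x_\lambda)$ is bounded for $\lambda\geq1$. Moreover $n_{J'}\leq e$, and Lemma \ref{pos} gives
\[
v(x_\lambda)\geq\lambda^{-n_{J'}}\,B^\nu\cdot D_{J'}^{\,e-n_{J'}}\cdot D^{n_{J'}}\gg\lambda^{-n_{J'}}.
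\]
Since $\ell$ vanishes on a facet, the set $\{x\in C:\gamma(x)\leq1,\ \ell(x)\leq1/\lambda\}$ has measure $\gg1/\lambda$. Integrating over its translate by $x_\lambda$ and using \eqref{mono}, we find
\[
\Lambda(\gamma+\lambda\ell)\gg\lambda^{-n_{J'}-1}.
\]
Comparison with \eqref{upper} yields $2\leq\#I'\leq n_{J'}+1$.
\end{proof}

\section{Proof of Theorem \ref{mthm}(b), Theorem \ref{mthm2}, and the corollaries}

Following Noguchi and Winkelmann \cite{NW02}, we apply Theorem \ref{Vojta} to the Zariski closure of the integral points. Suppose that $X\setminus D$ is not arithmetically hyperbolic. Then some subvariety $Y_0\not\subset\Supp D$ of dimension $d\geq1$ carries a dense set of $(D,S)$-integral points. Let $Y$ be its normalization and $\Delta_i$ the pullback of $D_i$ to $Y$. Each point of $Y$ lies on at most $n$ of the $\Delta_i$.

For $I\subset\{1,\ldots,q\}$, let $R(I)$ be the rank of the group generated by the $\Delta_i$, $i\in I$, as divisors rather than as classes. Let $\rho$ be the rank of the numerical classes of $\Delta_1,\ldots,\Delta_q$. Apply Theorem \ref{Vojta} to the components of the pullback of $D$ to a resolution of $Y$. It shows that the numerically trivial combinations of these components form a group of rank at most $d$. Hence
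\begin{equation}\label{rank}
R(\{1,\ldots,q\})\leq\rho+d.
\end{equation}
For $y\in Y$, write $I^y=\{i\in I:y\notin\Supp\Delta_i\}$, so that $\#(I\setminus I^y)\leq n$.

\begin{lemma}\label{flag}
If $R(I)>0$, then $R(I^y)\leq R(I)-1$ for some $y\in Y$. If $D_{I^z}$ is ample for every $z\in Y$, then $R(I^y)\leq R(I)-d$ for some $y\in Y$.
\end{lemma}

\begin{proof}
For the first assertion, take $y$ on a non-zero $\Delta_i$ with $i\in I$.

For the second, we construct subvarieties $Y=V_0\supset V_1\supset\cdots\supset V_d=\{y\}$ with $\dim V_j=d-j$. Given $V_{j-1}$, choose a point $z$ on it. As $D_{I^z}$ is ample, some $\Delta_{i_j}$ with $i_j\in I^z$ meets $V_{j-1}$, and it does not contain $V_{j-1}$. Let $V_j$ be a component of the intersection. Then $V_j$ lies in $\Delta_{i_j}$, but in no $\Delta_{i_l}$ with $l>j$ and in no $\Delta_i$ with $i\in I^y$. Looking at the least $j$ that occurs in a linear relation, we see that $\Delta_{i_1},\ldots,\Delta_{i_d}$ are independent modulo the $\Delta_i$ with $i\in I^y$.
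\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}(b)]
With $Y$ as above, let $J=\{i:\Delta_i=0\}$. Every curve in $Y_0$ has its class in $F_J$, so $D_J$ is not ample and $\rho\leq r_J$. If $d=1$, then by Siegel's theorem $\sum_i\Delta_i$ is supported on at most two points. This gives $q-\#J\leq2n$, contrary to the hypothesis.

Let $d\geq2$. By hypothesis, the sum of the $D_i$ stays ample after any $2n$ of them are discarded. Starting with $I=\{1,\ldots,q\}$, we may therefore apply the second part of Lemma \ref{flag} twice. By \eqref{rank}, the remaining set has $R(I)\leq r_J-d$. At most $r_J-d$ applications of the first part lead to $R(I)=0$, that is, to $I\subset J$. Each application discards at most $n$ indices, so
\[
q-\#J\leq n(2+r_J-d)\leq nr_J.
\]
This again contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm2}]
Let $Y$ be as above. The non-zero $\Delta_i$ have ample sum, and integral points are dense in $Y$. So Proposition \ref{arith} provides an $n$-obstruction $\gamma$ on $Y$. By Proposition \ref{keyprop}(a), at most $2nd$ of the $\Delta_i$ are positive on $\gamma$. The sum of the others vanishes on $\gamma$ and is therefore not ample. Hence $mn<2nd$, and
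\[
m+1\leq2d\leq2n.
\]
Next, the hypothesis allows $m$ successive applications of the second part of Lemma \ref{flag}. The divisors that remain still have ample sum, so \eqref{rank} gives $1\leq r+d-md$. Thus
\[
2r\geq2(m-1)d+2\geq m^2+1.
\]
We have shown that $m<\min\{2n,\sqrt{2r}\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corHL}]
Suppose that $D_J$ is not ample, and let $T$ be the union of the supports of the vectors $(a_{i,1},\ldots,a_{i,s})$ with $i\in J$. Then $t=s-\#T\geq1$. Each $E_j$ with $j\in T$ vanishes on $F_J$, so $r_J\leq t$. Moreover,
\[
q-\#J\geq q-(s-t)\lfloor q/s\rfloor\geq tq/s.
\]
If $q>2ns$, then $q-\#J>2nt$, and Theorem \ref{mthm}(b) applies.

If $q\geq\max\{n+2,sn+1\}$, then $q-\#J\geq tn+1\geq n+t\geq n_J+r_J$. We also have $q-\#J\geq n_J+2$: for $J=\emptyset$ this is assumed, and otherwise $n_J\leq n-1$. So Theorem \ref{mthm}(a) applies.
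\end{proof}

\begin{proof}[Proof of Corollary \ref{corample}]
Theorem \ref{mthm}(a) gives part (a), except possibly when $n\geq2$ and $q=2n$. In that case, the strict inequality in Proposition \ref{keyprop}(a) rules out a $1$-obstruction on the normalization of $X$, and Proposition \ref{arith} applies. Part (b) is Theorem \ref{mthm2} with $m=\lceil\sqrt{2r}\,\rceil\geq2$.
\end{proof}

\section{Examples}

We begin with two applications outside the range of Theorem \ref{HL} and of its conjectured strengthening.

\begin{example}
Let $n\geq2$, and let $E_1,E_2,E_3$ be nef with ample sum. For each of the three pairs $\{E_i,E_j\}$, take a group of $u$ effective divisors whose classes are positive combinations of that pair. Assume that all $3u$ divisors are in general position. In \cite[Example 4.3]{HL20}, quasi-hyperbolicity is obtained for $u=n+2$. In fact $u\geq(n+1)/2$ suffices. For $J=\emptyset$ we have $3u\geq n+3$. If $J\neq\emptyset$ and $D_J$ is not big, then $J$ lies in a single group, so $r_J\leq1$ and $q-\#J\geq2u\geq n+1\geq n_J+2$.
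\end{example}

\begin{example}
Take $2n+1$ nef divisors in general position, any $n$ of which have a common point. Then $\nu(D_J)\geq\min\{\#J,n\}$. If $D_J$ is not big, it follows that $q-\#J\geq n+n_J+1\geq2n_J+1$. The complement is therefore arithmetically quasi-hyperbolic, even if the classes are linearly independent and none of them is big.
\end{example}

The next example shows that Theorem \ref{mthm} is sharp for $r\leq2$.

\begin{example}\label{sharp}
On $X=X_0\times\PP^e$, pull back $e+1$ hyperplanes in general position from $\PP^e$, and any non-empty family of ample divisors in general position from $X_0$. Let $J$ index the latter. Then $q-\#J=e+1=n_J+1$. The complement is covered by copies of $\mathbb G_m^e$, so it is not arithmetically quasi-hyperbolic.

Similarly, split $2n$ hyperplanes in general position in $\PP^n$ into two groups of $n$. The line through the two resulting intersection points meets the complement in a copy of $\mathbb G_m$, so the complement is not arithmetically hyperbolic.
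\end{example}

The last two examples concern what remains of Conjecture \ref{nefconj}.

\begin{example}\label{limit}
Let $2\leq r\leq n$ and $X=\PP^{e_1}\times\cdots\times\PP^{e_r}$, with $e_j\geq1$ and $\sum e_j=n$. Let $H_j$ be the hyperplane classes, and $A=\sum H_j$. Put $\delta=(n+1)^{-2}r^{-4}$ and $B_j=H_j+\delta A$. Take $e_j+1$ general members of $|\delta^{-1}B_j|$ for each $j<r$, and $e_r$ general members of $|\delta^{-1}B_r|$. These are $n+r-1$ ample divisors of rank $r$ in general position. We claim that the class $\gamma$ with $H_j\cdot\gamma=1$ for all $j$ is a $1$-obstruction.

For $L=\sum x_jH_j$ with $x_j>0$ and $\sum x_j=1$, the left side of \eqref{obs} equals $(1+r\delta)\Sigma$, where
\[
\Sigma=\sum_{j<r}(e_j+1)\beta(L,B_j)+e_r\beta(L,B_r).
\]
It is enough to show that $\Sigma\leq1-r\delta$. From $\beta(L,B_j)\leq\beta(L,H_j)=x_j/(e_j+1)$ we get $\Sigma\leq1-x_r/(n+1)$, which settles the case $x_r\geq(n+1)r\delta$. Otherwise $x_j\geq1/r$ for some $j<r$, and $\delta x_j/x_r\geq1/((n+1)r^2)$. Keeping the factors of $\vol(L-tB_j)/\vol(L)$ that come from $H_j$ and $H_r$, we obtain
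\[
(e_j+1)\beta(L,B_j)\leq(e_j+1)x_j\int_0^1(1-t)^{e_j}\Bigl(1-\frac{t}{(n+1)r^2}\Bigr)dt\leq x_j-r\delta .
\]
This proves the claim.

Every big class on $X$ is ample. Hence no positive combination of the classes $\sum_i\beta(L,D_i)D_i-L$, with $L$ big, is big. For $3\leq r\leq n$, Conjecture \ref{LevConj}(a) therefore cannot be reached by combining the Ru--Vojta inequalities for line bundles on $X$.
\end{example}

\begin{example}\label{repeat}
An additive finiteness bound $q\geq2n+r$ for ample divisors would already imply Conjecture \ref{LevConj}(b) in full. To see this, let $D_1,\ldots,D_{2n+1}$ be ample and in general position, of rank $r$. After taking multiples, we may assume that $D_i=\operatorname{div}(\sigma_i)$ is very ample. Put $K=r+1$, $M=(K-1)n$, and $X'=X\times\PP^M$. For each $i$, take $K$ divisors on $X'$ with equations
\[
\sigma_iz_0+\tau_1z_1+\cdots+\tau_Mz_M=0,
\]
where the $\tau_l\in H^0(X,D_i)$ are general. These $K(2n+1)=2\dim X'+r+1$ divisors are ample and have rank at most $r+1$.

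They are in general position away from $X_0=X\times\{(1:0:\cdots:0)\}$, because their linear systems have no base points there. A subcollection involving $j$ of the indices $i$ has at most $Kj$ members. Its intersection with $X_0$ is empty if $j>n$, and otherwise has dimension at most $n-j\leq Kn-Kj$. So general position holds on all of $X'$. The additive bound would make the complement arithmetically hyperbolic, and this complement meets $X_0$ in a copy of $X\setminus D$.
\end{example}

\end{document}
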